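# Design of Strongly Modulating Pulses with a Duration Independent of the Number of Coupled Spins

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that one radio-frequency (RF) field can rotate any number of coupled homonuclear spins independently, while refocusing their couplings to any order, in a time that does not depend on the number of spins. Let the chemical shifts be separated by $\Delta$, and let couplings of strength $J$ act on a graph of bounded degree. We construct pulses of duration $2^{O(K)}/\Delta$ whose error per spin is at most $(CK^{\gamma}J/\Delta)^K$, where $C$ and $\gamma$ depend only on the degree. The pulses need no knowledge of the coupling constants and tolerate RF inhomogeneity. When exponentially decaying multi-spin couplings are admitted, a lower bound valid at every RF power shows that this scaling is optimal: the least duration for error $\varepsilon$ is $\Delta^{-1}\exp\Theta[\ln(1/\varepsilon)/\ln(\Delta/J)]$, down to errors exponentially small in a power of $\Delta/J$. For known, weak scalar couplings we obtain gate fidelity exactly one in a time independent of $J$, and we prove that this time must grow with the size of the molecule.

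## I. Introduction

Nuclear magnetic resonance (NMR) has long used rapid modulation to average away unwanted interactions [1]. Fortunato *et al.* [2] applied this idea to selective quantum gates. By numerical search they found short, high-power pulses for three and four homonuclear spins, with simulated fidelities up to 0.9997. They noted that the fidelity falls as the couplings grow relative to the shifts, and they left open the cost of robustness to RF inhomogeneity. Later searches added such robustness [3], used gradients [4], and reached larger systems through subsystems [5] or tensor networks [6]. These methods do not guarantee how duration and error scale.

Analytic methods do give guarantees, usually for individually driven qubits. Locality has been used to design self-refocusing pulses of low order for chains [7]. Eulerian cycles [8] combined with classical codes [9] remove local Hamiltonians to first order, and existence criteria for first-order robust gates are known [10]. The closest work to ours is that of Khodjasteh, Lidar and Viola [11], whose concatenated gates reach any order and serve as a subroutine in recent high-order schemes [12]. Their error bound contains the norm of the whole error Hamiltonian, and their worst-case duration is exponential in the number of qubits. Even for one qubit, optimizing that bound gives only $\exp[-\Theta(\ln^2(1/x))]$, where $x$ is the error of an uncorrected gate. Lower bounds on the cost of first-order robustness were given by Zeng and Deng [13].

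In this paper we bound the duration of strongly modulating pulses from both sides, uniformly in the size of the system. We take stretched pulses and augmented Eulerian cycles from Ref. [11]. To these we add a step that doubles the order, and an error estimate that remains valid when the pulse is much longer than $1/J$. We then prove a matching lower bound, and we treat separately the known scalar couplings of Ref. [2]. All results are analytic.

## II. Control of Large Spin Systems

### A. Error per Spin as a Metric for Control

Let $U$ be the propagator of a pulse on $n$ spins, $V$ the desired gate, and $W=V^\dagger U$. The gate fidelity of Ref. [2] is $F=|{\rm Tr}\,W/2^n|^2$. Since independent small errors make $F$ decay with $n$, we use the error per spin,

$$\varepsilon=\max_{j,a}\|[W,\sigma_a^j]\|_2 ,\qquad \|A\|_2^2=2^{-n}{\rm Tr}A^\dagger A. \tag{1}$$

A norm without subscript is the operator norm. The *weight* of a Pauli string is the number of spins on which it acts. For $A=\sum_P c_PP$, expanded in Pauli strings,

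$$\sum_{j,a}\|[A,\sigma_a^j]\|_2^2=8\sum_P{\rm wt}(P)\,|c_P|^2 . \tag{2}$$

The non-identity strings in $W$ have $\sum|c_P|^2=1-F$, so

$$\varepsilon^2/4\le 1-F\le 3n\varepsilon^2/8. \tag{3}$$

### B. Homonuclear NMR as the Model System

In the rotating frame the Hamiltonian is

$$H(t)=H_Z+H_c+\sum_j\big[u_x(t)I_x^j+u_y(t)I_y^j\big],\qquad H_Z=\sum_j\omega_jI_z^j .$$

The shifts are known, and $|\omega_j-\omega_k|\ge\Delta$ for $j\ne k$. A *pulse* is any bounded, piecewise continuous $(u_x,u_y)$ of duration $T$. As is usual in time-optimal NMR, no ceiling is placed on its amplitude. The target is a *product gate*, that is, an arbitrary rotation of each spin.

The spins are the vertices of a graph of degree at most $d$, where $d\ge2$. The couplings are

$$H_c=\sum_S h_S,\qquad \|h_S\|\le\Delta\,\eta^{|S|-1},\qquad \eta=J/\Delta, \tag{4}$$

where $S$ runs over connected sets of two or more spins and $h_S$ is traceless, Hermitian and supported in $S$. We assume that $H_c$ is unchanged by a nonselective $\pi$ rotation about $x$.

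The scalar couplings of Ref. [2] are the case $|S|=2$, $h_{\{j,k\}}\propto I^j\!\cdot I^k$. Ising couplings and secular dipolar couplings on the graph are also included.

One counting fact is used repeatedly. At most $d^{2(s-1)}$ connected sets of $s$ spins contain a given spin, because each is traced out by a walk around a spanning tree.

### C. Attainable Errors and Durations

Set $\gamma=8\log_2(2d)$ and $R_K=5000\,d^2K^\gamma$. We prove five results.

**1. Construction.** *Let $K$ be a power of two with $R_K\eta\le1$, and let $\delta>0$ and $0\le\beta<1$. For every $n$ and every product gate there is a pulse with*

$$\Delta T\le 24\pi(2d)^{7(K-1)}+\delta,\qquad \varepsilon\le(R_K\eta)^K+\delta. \tag{5}$$

*The same pulse works for all couplings obeying Eq. (4), and for every rescaling of the RF amplitude by a factor in $[1-\beta,1+\beta]$.*

**2. Lower bound.** *For $k\ge4$ and $\eta\le1/16$ there are a chain of $k$ spins with an isotropic coupling obeying Eq. (4), and a product gate, such that every pulse satisfies*

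$$\Delta T\le \frac{2^k}{2k^3}\quad\Longrightarrow\quad\varepsilon\ge2^{-k-1}\eta^{k-1}. \tag{6}$$

**3. Optimal duration.** *Let $T^*(\varepsilon)$ be the infimum of the durations that achieve error at most $\varepsilon$, in the worst case over $n$, the molecule and the product gate. Put $\kappa=\ln\varepsilon/\ln\eta$. There are an absolute constant $c>0$ and an $\eta_0(d)>0$ such that, for $\eta\le\eta_0(d)$,*

$$c\,e^{\kappa/4}\le\Delta T^*(\varepsilon)\le(2d)^{42\kappa}\qquad\text{whenever}\quad \exp(-\eta^{-1/(3\gamma)})\le\varepsilon\le\eta. \tag{7}$$

**4. Exact gates.** *Fix the shifts, a product gate, and nonzero scalar couplings on a connected graph, and multiply the couplings by $\eta$. For all sufficiently small $\eta>0$ there is a pulse with $F=1$ and $\Delta T\le(2d)^{O(n)}$. The bound on $T$ does not depend on $\eta$.*

**5. Lower bound for scalar couplings.** *For $k\ge40$, take a chain of $k+1$ spins with $\omega_j=j\Delta$ and $H_c=J\sum_jI^j\!\cdot I^{j+1}$. There are a product gate and $c_k>0$ such that, for all sufficiently small $\eta$, every pulse with $\Delta T\le(k/40)^{1/4}$ has $\varepsilon\ge c_k\eta^k$.*

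Both lower bounds allow the pulse to depend on the exact Hamiltonian.

## III. Construction of the Pulses

### A. Ideal Pulse Sequences

We first work with *sequences*. These are finite products of instantaneous nonselective rotations and of scaled delays

$$D(\tau,v)=\exp[-i\tau(vH_Z+H_c)],\qquad \tau\ge0,\quad |v|\le1 .$$

The duration of a sequence is the sum of its $\tau$'s. Section III D converts sequences into pulses.

We begin by showing that, when $H_c=0$, every product gate has an exact sequence of duration $24\pi/\Delta$. The tool is an interpolation theorem of Candès and Fernandez-Granda (Proposition 2.1 of Ref. [14]):

> If $f\ge128$ is an integer and the points $t_j\in\mathbb R/\mathbb Z$ are at least $2/f$ apart, then any values of modulus one at the $t_j$ are attained by a trigonometric polynomial $q(t)=\sum_{|l|\le f}q_le^{2\pi ilt}$ with $|q|\le1$ everywhere.

Take $\tau=4\pi/(f\Delta)$, with $f$ large enough that the points $t_j=-\omega_j\tau/2\pi$ lie in an interval of length $1/2$. They are then $2/f$ apart on the circle, so we can choose $q(t_j)=e^{-i\theta_j/2}$ for any angles $\theta_j$. The Fejér–Riesz theorem gives a $p$ of the same form with $|q|^2+|p|^2=1$.

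The Shinnar–Le Roux recursion [15] turns $(q,p)$ into a sequence. With $w=e^{2\pi it}$, the vector $w^f(q,p)^T$ is a polynomial of degree at most $2f$ and has unit length on $|w|=1$. Its coefficients of degree $0$ and $2f$ are therefore orthogonal. After a suitable rotation it equals ${\rm diag}(w,1)$ times a vector of the same kind and of degree one less.

The delay $D(\tau,1)$ acts on spin $j$ as $w^{-1/2}{\rm diag}(w,1)$ at $t=t_j$. Iterating the recursion thus gives $2f$ delays, separated by nonselective rotations, whose product on spin $j$ has first column $(q(t_j),p(t_j))=(e^{-i\theta_j/2},0)$. This product is $e^{-i\theta_jI_z^j}$, and its duration is $8\pi/\Delta$. Three such blocks, with the middle one rotated to the $x$ axis, supply the Euler angles of every spin.

### B. Doubling the Order of Refocusing

Write $H_c(z)=\sum_Sz^{|S|-1}\hat h_S$ with $\|\hat h_S\|\le\Delta$, so that the physical value is $z=\eta$. Let $U(z)$ be the propagator of a sequence. We say that it implements $V$ if $U(0)=V$ up to a phase, and we call $W(z)=U(0)^\dagger U(z)$ its error operator. The sequence has *order $k$* if $W(z)=1+O(z^k)$ for all such $\hat h_S$. The sequences of Sec. III A have order 1.

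We show that if every product gate has a sequence of order $k$ and duration at most $t$, then every product gate has one of order $N=2k$ and duration at most $(2d)^{7k}t$.

*Form of the error.* In the Magnus expansion, the coefficient of $z^m$ in $\ln W$ is a sum of integrated nested commutators of at most $m$ rotated coupling terms. Each is traceless and is supported in a connected set of at most $m+1$ spins.

At order $k$ we may therefore write $W=1+E$ modulo $z^N$. Here $E$ is a combination of non-identity Pauli strings, each lying in a connected set of at most $N$ spins. We call such strings *short*. When sequences of order $k$ are concatenated, their errors $E$ add modulo $z^N$, each conjugated by the ideal gate that precedes it.

*Stretching.* For $\mu\ge1$, replace every $D(\tau,v)$ in a sequence $A$ by $D(\mu\tau,v/\mu)$. The result $A_\mu$ is $A$ with $H_c$ replaced by $\mu H_c$. Equivalently, it is $A$ with $z\to\mu z$ and $\hat h_S\to\mu^{2-|S|}\hat h_S$. Hence $A_\mu$ implements the same gate and still has order $k$. Its error $E(\mu)$ is a polynomial in $\mu$ of degree less than $N$, with $E(0)=0$.

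*Averaging.* We need a small group that averages all short strings to zero, and we build it by the Gilbert–Varshamov greedy method. Choose $r$ with $(2d)^{2N}/2<2^r\le(2d)^{2N}$.

Assign vectors of $\mathbb F_2^r$ to the operators $\sigma_x^j$ and $\sigma_z^j$, one at a time. At spin $j$, avoid every sum of earlier vectors that all belong to one connected set containing $j$ and having at most $N$ spins. The empty sum is included. The number of excluded vectors is at most

$$\sum_{s=1}^N4^sd^{2(s-1)}<(2d)^{2N}/2,$$

so a choice always exists. The vectors of the $\sigma_x$ and $\sigma_z$ factors of any short string then have a nonzero sum.

Let $\Gamma_i$ be the Pauli string that anticommutes with exactly those $\sigma_x^j$ and $\sigma_z^j$ whose vector has $i$th entry 1. Every short string anticommutes with some $\Gamma_i$. With $\Gamma^x=\prod_i\Gamma_i^{x_i}$, it follows that

$$\sum_{x\in\mathbb F_2^r}(\Gamma^x)^\dagger P\,\Gamma^x=0\qquad\text{for every short }P. \tag{8}$$

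*Reversing an error.* Call a sequence that implements the identity a *loop*, and let $L$ be a loop of order $k$ with error $E_L$. Follow an Eulerian circuit, starting from 0, of the directed graph on $\mathbb F_2^r$ with edges $x\to x+e_i$. On each edge in direction $i$, apply a fixed order-$k$ sequence for $\Gamma_i$. Each of these sequences is applied once from every vertex, so their errors cancel by Eq. (8).

Now insert $L$ once at every vertex $x\ne0$. By Eq. (8) again, the resulting loop $\overline L$ has error $-E_L$ modulo $z^N$.

*Extrapolating to zero coupling.* For a polynomial $y$ of degree less than $N$, Newton's formula reads

$$y(0)=\sum_{i<N}\binom{-N}{i}(\partial^iy)(N),$$

where $\partial$ is the forward difference. Applied to $y(j)=E(j/N)$, it gives integers $c_j$ with

$$\sum_{j=N}^{2N-1}c_jE(j/N)=0,\qquad\sum_jc_j=1,\qquad\sum_j|c_j|\le2^{N-1}\binom{2N-1}{N-1}\le\frac{8^N}{8}. \tag{9}$$

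List each ratio $j/N$ a total of $|c_j|$ times. Call the entries with positive coefficient $\mu_0,\dots,\mu_\ell$ and those with negative coefficient $\nu_1,\dots,\nu_\ell$. All lie in $[1,2)$.

Let $A$ and $B$ be order-$k$ sequences for $V$ and $V^\dagger$. The loop $BA_\mu$ has error $E(\mu)+E'$, where $E'$ does not depend on $\mu$. The new sequence is

$$A'=A_{\mu_0}\Big(\prod_{i=1}^\ell BA_{\mu_i}\Big)\,\overline L,\qquad L=\prod_{i=1}^\ell BA_{\nu_i}. \tag{10}$$

The copies of $E'$ cancel, and the remaining error is the first sum in Eq. (9). Thus $A'$ implements $V$ with order $2k$.

*Cost.* Equation (10) contains $Q\le2^r(r+8^N/8)$ sequences of order $k$, each stretched by less than 2. Since $r\le(2d)^N/2$ and $2d\ge4$,

$$2Q\le(2d)^{2N}\big[(2d)^N+8^N/4\big]\le(2d)^{7k}. \tag{11}$$

This proves the doubling step. Applying it for $k=1,2,4,\dots,K/2$ gives order $K$ in a time at most $24\pi(2d)^{7(K-1)}/\Delta$.

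### C. Variations in the Internal Hamiltonian

Order $K$ describes only the limit $z\to0$. A direct Dyson estimate at $z=\eta$ would require $JT\lesssim1$, which confines $K$ to $O(\ln(1/\eta))$. We avoid this restriction with a majorant series whose radius of convergence shrinks by only a constant factor at each doubling.

Call a one-spin operator of norm at most one a *factor*. Let $\mathcal C_m$ be the convex hull of the products of $m+1$ factors, which need not act on distinct spins. For a given sequence, let $a_m$ be the least number such that the coefficient of $z^m$ in $W^\dagger XW$ lies in $a_m\mathcal C_m$, for every factor $X$ and all allowed $\hat h_S$. Define

$$g(x)=\sum_{m\ge0}a_mx^{m+1},\qquad a_0=1 .$$

This series has three properties.

- It is unchanged when $W$ is conjugated by a product gate.
- Stretching by $\mu$ multiplies $a_m$ by at most $\mu^m$.
- If sequence 1 is followed by sequence 2, then for $x\ge0$

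$$g(x)\le g_2(g_1(x)). \tag{12}$$

The first holds because product gates map factors to factors, and the second follows from the rescaling of $z$ in Sec. III B.

For the third, write $W=\widetilde W_2W_1$, where $\widetilde W_2$ is $W_2$ conjugated by a product gate. The $z^m$ coefficient of $\widetilde W_2^\dagger X\widetilde W_2$ is a combination of products of $m+1$ factors. Conjugation by $W_1$ acts on each factor separately, and so multiplies the majorant of that term by $(g_1(x)/x)^{m+1}$. Summing over $m$ gives Eq. (12).

We now prove by induction that the order-$k$ sequences satisfy

$$\sum_{m\ge1}a_mR_k^{-m}\le1 . \tag{13}$$

Consider first $k=1$. A term $\hat h_S$ with $|S|=s+1$ has Pauli coefficients of total modulus at most $2^{s+1}\Delta$, by the Cauchy–Schwarz inequality. At most $d^{2s}$ such sets contain a given spin. The $z^s$ part of the commutator of the rotated coupling with a factor therefore lies in $4\Delta(2d^2)^s\mathcal C_s$.

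A Dyson term of degree $m$ with $p$ commutators corresponds to one of $\binom{m-1}{p-1}$ ways of splitting $m$. By the Leibniz rule, each commutator acts on one of at most $m$ factors. Hence

$$a_m\le(2d^2)^m\sum_{p=1}^m\binom{m-1}{p-1}\frac{(4\Delta Tm)^p}{p!}\le\tfrac12(16e\,d^2\Delta T)^m ,$$

where we used $m^p/p!\le e^m$ and $4\Delta T\ge1$. For $\Delta T=24\pi$ the last bracket is less than $2R_1/3$, which gives Eq. (13).

Suppose next that Eq. (13) holds at order $k$. Each of the $Q$ pieces of Eq. (10) has $a_m=0$ for $1\le m<k$ and is stretched by less than 2. Its majorant obeys

$$g(x)\le x\big[1+(2R_kx)^k\big]\qquad\text{for }x\le1/(2R_k).$$

Put $x_0=1/R_{2k}=(2d)^{-8}/R_k$. For $x\le2x_0$, Eq. (11) gives

$$(2R_kx)^k\le(2d)^{-7k}\le1/(2Q).$$

Starting from $x_0$, the $Q$ compositions in Eq. (12) therefore never exceed $e^{1/2}x_0<2x_0$. This is Eq. (13) at order $2k$.

Finally, for an order-$K$ sequence with $R_K\eta\le1$,

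$$\varepsilon\le\sum_{m\ge K}a_m\eta^m\le(R_K\eta)^K .$$

Neither $n$ nor the values of the couplings enter this bound.

### D. Variations in the External Hamiltonian

Let $H_{int}=H_Z+H_c$. A nonselective $\pi$ rotation about $x$ reverses $H_Z$ and preserves $H_c$. To realize $D(\tau,v)$, alternate $m$ times between free evolution for a time $\tau(1+v)/2m$ and free evolution for a time $\tau(1-v)/2m$ enclosed between $\pi$ and $-\pi$ rotations. The Trotter error is at most $\tau^2\|H_{int}\|^2/m$.

Next, replace each nonselective rotation by at most three square pulses of amplitude $\Omega$. This costs a time at most $6\pi/\Omega$ and an error at most $6\pi\|H_{int}\|/\Omega$ per rotation. Taking $m$ and then $\Omega$ large makes the added time and error as small as desired. The outcome is a cascade of square periods of the kind used in Ref. [2]. An amplitude polynomial in $n$, the spectral width, $(2d)^K$ and $1/\delta$ suffices.

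Suppose the amplitude is multiplied by an unknown $s\in[1-\beta,1+\beta]$. Li and Khaneja [16] showed that any rotation can be approximated, uniformly in $s$, by a finite composite of $x$ and $y$ pulses. The reason is that commutators of $sI_x$ and $sI_y$ generate all odd powers of $s$, and odd polynomials approximate a constant on this interval.

We substitute such composites for the nonselective rotations before choosing $\Omega$. Their total flip angle is finite, so the added time and the evolution under $H_{int}$ again vanish as $\Omega$ grows. Robustness to inhomogeneity can thus be paid for in power alone. This completes the proof of Result 1.

### E. Exact Gates for a Known Hamiltonian

To prove Result 4, we append to a high-order sequence a family of loops that can cancel any small remaining error. Let $m=2n-2$, and let $K$ be a power of two with $m<K\le4n$. Constants in $O(z^p)$ may depend on the fixed molecule. They are uniform in the parameters $s$ and $x$ below.

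*Two-spin loops.* Take an edge $\{j,k\}$. Conjugate $D(\tau,0)$ by each Pauli string that commutes with $\sigma_z^j\sigma_z^k$, and multiply the results. To first order only the $\sigma_z^j\sigma_z^k$ term survives. A further conjugation by a product gate turns it into any two-spin Pauli string $P$ on that edge, with either sign.

Concatenate the loops for the two signs, using $\tau=\max(\pm s,0)/\Delta$, and implement all product gates to order $K$. This gives a loop, continuous in $s\in[-1,1]$, of the form

$$L_P(s)=1+ic_Ps\,z^{m_P}P+O(|s|z^{m_P+1})+O(z^K), \tag{14}$$

with $m_P=1$ and real $c_P\neq0$.

*Inverses.* Given a loop $L_1=L$, define $L_{2k}=L_k\overline{L_k}$ as in Sec. III B. Then $L_K$ has order $K$, so the factors appended to $L$ form a loop equal to $L^{-1}+O(z^K)$. The duration grows by a factor $(2d)^{O(K)}$. Inverting by repeated group averaging is an idea used in Ref. [17].

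*All Pauli strings.* Every non-identity string $P$ is proportional to a nested commutator of at most $m$ two-spin strings on edges. To see this, remove the leaves of a spanning tree one at a time.

If $P$ acts on both a leaf and its parent, one commutator erases the leaf. If it acts only on the leaf, one commutator occupies the parent and a second erases the leaf. When two spins remain, at most one more commutator gives a two-spin string. Each step is undone by repeating it, which proves the claim.

Form the corresponding nested group commutators of two-spin loops, with parameter $s$ in the innermost loop and 1 in the others. The identity

$$aba^{-1}b^{-1}=1+[a-1,b-1]\,a^{-1}b^{-1}$$

shows by induction that Eq. (14) holds for every $P$, with $m_P\le m$. Each such word contains $O(4^n)$ two-spin loops and their inverses.

*Cancellation.* Let $A$ be an order-$K$ sequence for $V$. For $x\in[-1,1]^{4^n-1}$, put $s_P={\rm sgn}(c_P)\,x_P\,\eta^{m-m_P}$. The sequence $A\prod_PL_P(s_P)$ has duration $(2d)^{O(n)}/\Delta$ and error operator

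$$W(x)=1+i\eta^m\sum_P|c_P|x_PP+O(\eta^{m+1}).$$

Convert it to a pulse as in Sec. III D, with accuracy $\eta^{m+1}$ uniformly in $x$. The expansion remains valid, and $W(x)$ remains continuous.

For small $\eta$, the coefficient of $P$ in $-i\ln W(x)$ has the sign of $x_P$ on the faces $x_P=\pm1$. By the Poincaré–Miranda theorem, all these coefficients vanish at some point of the cube. At that point $W$ is a phase and $F=1$.

## IV. Limits on the Pulse Duration

Both examples below are chains with $\omega_j=j\Delta$. The target is a $\pi$ rotation about $x$ of spin 1 alone.

Let $\Sigma$ exchange spins 1 and 2. The RF term commutes with $\Sigma$, while $\|[H_Z,\Sigma]\|=\Delta$ and, in both examples, $\|[H_c,\Sigma]\|\le\Delta$. Hence $\|[U,\Sigma]\|\le2\Delta T$.

In the norm of Eq. (1), $U^\dagger\sigma_z^1U$ is within $\varepsilon$ of $-\sigma_z^1$, and $U^\dagger\sigma_z^2U$ is within $\varepsilon$ of $\sigma_z^2$. Conjugating the first relation by $\Sigma$ and comparing it with the second gives

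$$\varepsilon\ge1-2\Delta T . \tag{15}$$

We may therefore assume $\Delta T\ge1/4$.

Let $U_0(t)$ be the propagator without couplings. Then $W=W_0W_1$, where $W_0$ is a product gate and $W_1$ is generated by $U_0^\dagger H_cU_0$. Conjugation by $W_0$ preserves weight. For any one-spin Pauli operator $\sigma$, the error $\varepsilon$ is thus at least the norm of the part of $W_1\sigma W_1^\dagger$ of weight two or more.

### A. Multi-Spin Couplings

Our argument is a quantitative, continuous-time version of the projector rank bound of Ref. [13]. Let $\Pi$ project $k$ spins onto total spin $k/2$, so that its rank is $k+1$. Take

$$H_c=\lambda\big[\Pi-(k+1)2^{-k}\big],\qquad\lambda=\Delta\eta^{k-1}.$$

Since $\Pi$ commutes with all nonselective rotations, no RF amplitude can speed up the motion of $\Pi(t)=U_0^\dagger\Pi U_0$. Subtracting the mean shift from $H_Z$, we find

$$\|\dot\Pi(t)\|=\|[H_Z,\Pi]\|\le k^2\Delta/8 .$$

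Divide $[0,T]$ into $q=\lceil k^2\Delta T/4\rceil$ equal intervals. Under the hypothesis of Eq. (6), $q\le k^2\Delta T/2\le2^k/(4k)$. Within one interval $\|\Pi(t)-\Pi(t')\|\le1/2$, so ${\rm Tr}\,\Pi(t)\Pi(t')\ge3(k+1)/4$. For all other pairs of times this trace is nonnegative. The time average $\overline\Pi$ therefore obeys

$${\rm Tr}\,\overline\Pi^{\,2}\ge\frac{3(k+1)}{4q}\ge\frac{2(k+1)^2}{2^k}.$$

It follows that the traceless part of $\overline\Pi$ has $\|\cdot\|_2\ge(k+1)2^{-k}$.

By isotropy $\Pi$ has no terms of weight one, and so neither does $\overline\Pi$. Equation (2) then gives a one-spin Pauli operator $\sigma$ with

$$\|[\overline\Pi,\sigma]\|_2\ge\frac{4(k+1)}{\sqrt{3k}}\,2^{-k}\ge4\cdot2^{-k}.$$

This commutator contains only strings of weight two or more. Moreover, $W_1\sigma W_1^\dagger$ differs from $\sigma-i\lambda T[\overline\Pi,\sigma]$ by at most $2\lambda^2T^2$. Since $\eta\le1/16$ implies $\lambda T\le2^{-k-1}$,

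$$\varepsilon\ge\lambda T\,(4\cdot2^{-k}-2\lambda T)\ge3\lambda T\,2^{-k}\ge2^{-k-1}\eta^{k-1}.$$

This is Result 2.

Result 3 now follows. For $\kappa\ge8$, take $k=\lfloor\kappa/2\rfloor$. Then $2^{-k-1}\eta^{k-1}>\eta^{2k}\ge\varepsilon$, so $\Delta T^*\ge2^k/(2k^3)\ge ce^{\kappa/4}$. For $\kappa<8$, Eq. (15) suffices.

For the upper bound, take a power of two $K$ with $3\kappa\le K<6\kappa$. In the stated range $\kappa\le\eta^{-1/(3\gamma)}$, so $R_K\le\eta^{-1/2}$ once $\eta$ is small. Equation (5) then gives an error at most $\varepsilon^{3/2}+\delta$, with $\Delta T\le(2d)^{42\kappa}$.

### B. Scalar Couplings

With pair couplings alone, we show that the term linking the two ends of the chain cannot be cancelled. The idea is related to the theorem of Hambly and Lyons [18] that iterated integrals detect a path that does not retrace itself.

Put $b=(k/40)^{1/4}\ge1$ and suppose $\Delta T\le b$. The rotated bond $j$ is

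$$h_j(t)=U_0^\dagger\,I^j\!\cdot I^{j+1}\,U_0=\tfrac14\sum_{a,a'}O^j_{aa'}(t)\,\sigma_a^j\sigma_{a'}^{j+1}.$$

Here $O^j\in SO(3)$. Both spins feel the same RF field, so $\|\dot O^j\|\le\Delta$.

The part of $W_1\sigma_c^1W_1^\dagger$ of weight $k+1$ is

$$J^k\!\int_{0<t_1<\dots<t_k<T}\!y_c(\mathbf t)\,d\mathbf t+O(\eta^{k+1}),\qquad y_c(\mathbf t)=(-i)^k[h_k(t_k),\dots[h_1(t_1),\sigma_c^1]], \tag{16}$$

where the implied constant depends only on $k$. We compare the integrand with its value at the times $s_j=jT/k$, through the overlap

$$Z(\mathbf t)=\frac{2^k}{3}\sum_c\langle y_c(\mathbf s),y_c(\mathbf t)\rangle_2 .$$

The $j$th commutator sends $\sum_eX_e\sigma_e^j$ to $\frac12\sum\epsilon_{aef}O^j_{aa'}X_e\sigma_f^j\sigma_{a'}^{j+1}$, where the $X_e$ act on earlier spins. Contracting two Levi-Civita symbols gives $Z={\rm Tr}\,\rho_k$, where the $3\times3$ Gram matrices $\rho_j$ obey

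$$\rho_0=\tfrac13\mathbb 1,\qquad\rho_j=\tfrac12\,O^j(s_j)^T\big[({\rm Tr}\rho_{j-1})\mathbb 1-\rho_{j-1}^T\big]O^j(t_j).$$

Equal times give ${\rm Tr}\,\rho_k=1$. Thus $Z$ is an inner product of unit vectors, and $|Z|\le1$.

Suppose that $\Delta|t_j-s_j|\le\theta\le1/4$ for all $j$. Write $\rho_{j-1}=\alpha(\mathbb 1/3+Y)$ with $Y$ traceless, and assume inductively that its Frobenius norm satisfies $\|Y\|_F\le1.2\,\theta$. Then $\rho_j$ is orthogonally similar to $\alpha(\mathbb 1/3-Y^T/2)O$, where $O$ is a rotation with

$${\rm Tr}\,O\ge3-\theta^2,\qquad\|O-\mathbb 1\|_F\le\sqrt2\,\theta .$$

Its trace is therefore at least $\alpha(1-1.2\,\theta^2)$. The new $Y$ has norm at most $(\sqrt2/3+0.6)\,\theta/0.925<1.2\,\theta$, which closes the induction. Consequently $Z\ge e^{-2k\theta^2}$.

The integral in Eq. (16) is $T^k/k!$ times an average over $k$ ordered uniform times. By the Dvoretzky–Kiefer–Wolfowitz–Massart inequality [19], $\max_j|t_j-s_j|>xT$ has probability at most $2e^{-2kx^2}$.

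Taking $x=k^{-1/2}$ shows that $Z\ge e^{-2b^2}$ with probability above 0.7. Taking $x=1/(4b)$ shows that $Z<0$ has probability at most $2e^{-5b^2}\le0.1\,e^{-2b^2}$. The mean of $Z$ thus exceeds $e^{-2b^2}/2$. By the Cauchy–Schwarz inequality, applied to Eq. (16),

$$\varepsilon\ge\frac{2^{-k/2}e^{-2b^2}}{2\,k!}(JT)^k-O(\eta^{k+1}).$$

Since $JT\ge\eta/4$, this proves Result 5. In particular, the duration of the exact gates of Result 4 must grow at least as $n^{1/4}$ in the worst case.

## V. Conclusions

A single RF field can perform selective gates on an arbitrarily large network of coupled spins. The duration is set by the shift separation, the degree of the network and the required error per spin. The attainable error is exponentially small in a power of $\Delta/J$, so by Eq. (3) a high gate fidelity is possible for exponentially many spins in that same power. For the couplings of Eq. (4), the logarithm of the optimal duration is determined up to constant factors. For the known scalar couplings of Ref. [2], sufficiently weak coupling permits exact gates in a time independent of its strength.

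These are scaling results. The constants are far too large for present experiments, the RF amplitude grows with the required accuracy, the shifts must be known, and relaxation is neglected. The exponential lower bound uses a multi-spin coupling. For scalar couplings alone, the value of $\Delta T$ needed for error $O(\eta^K)$ is only shown to lie between $\Omega(K^{1/4})$ and $2^{O(K)}$. Closing this gap, and extending the upper bound of Eq. (7) to all $\varepsilon$, are not achieved here.
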